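\documentclass[11pt]{article}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cr}{{\rm cr}}
\newcommand{\Cra}{{\rm cr}_{\rm arc}}
\newcommand{\Crc}{{\rm cr}_{\rm curve}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\noindent{\Large\bfseries Sharp crossing inequalities for curves and graphs on surfaces}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We show that the least number of crossings among $m$ homotopically distinct closed curves, or arcs, on a surface of Euler characteristic $\chi$ is asymptotic to $\frac{m^2}{2\pi^2|\chi|}\log^2\frac{m}{|\chi|}$ as $m/|\chi|\to\infty$, uniformly in the topology. This gives the optimal constant in the inequalities of Hubard and Parlier. On each surface we also find the next term, which is different for curves and for arcs. As applications, we obtain the exact exponential growth rate of families with pairwise intersection at most $k$, and we answer a question of Baader, J\"org and Parlier about simple curves.

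\section{Introduction}

Pach, Tardos and T\'oth \cite{PTT} asked how many crossings are forced in a drawing of a multigraph whose edges are pairwise non-homotopic. Hubard and Parlier \cite{HP} found the order of growth, both for this problem and for its analogue for closed curves. On a surface $\Sigma$ of genus $g$ with $n$ punctures, where $\chi=2-2g-n<0$, they showed that $m\geq e^6(|\chi|+1)$ distinct primitive closed curves have more than
$$
\frac{m^2}{128|\chi|}\log^2\frac{m}{e^6(|\chi|+1)}
$$
crossings. For graphs, with the punctures as vertices, their bound has $512$ in place of $128$ and an additional term $-m^2/2$. They also gave examples with the same order of growth and larger constants.

We show that the right constant, in both problems and on every surface, is $1/(2\pi^2)$. For graphs the inequality is explicit.

\begin{theorem}\label{thm:graphs}
Suppose a graph $G$ with $n$ vertices and $m\geq 120|\chi|$ edges is drawn on a closed surface of genus $g$, with edges that are non-trivial and pairwise non-homotopic. Then
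$$
\Cr(G)\geq \frac{m^2}{2\pi^2|\chi|}\log^2\frac{m}{120|\chi|}.
$$
\end{theorem}

Let $\Cra(\Sigma,m)$ and $\Crc(\Sigma,m)$ be the least crossing numbers of $m$ distinct arcs and of $m$ distinct primitive closed curves on $\Sigma$. Throughout the paper we write
$$
\lambda=\log\frac{m}{|\chi|}.
$$
Constants in $O(\cdot)$ are absolute unless stated otherwise, and in the next two theorems $\lambda$ is assumed to exceed an absolute constant.

\begin{theorem}\label{thm:arcs}
For every $\Sigma$ with at least one puncture,
$$
\Cra(\Sigma,m)=\frac{m^2}{2\pi^2|\chi|}\big(\lambda+O(\log\lambda)\big)^2 .
$$
Moreover, with an error term that depends on $\Sigma$,
$$
\Cra(\Sigma,m)=\frac{m^2}{2\pi^2|\chi|}\big(\lambda+2\log\lambda+O_\Sigma(1)\big)^2 .
$$
\end{theorem}

\begin{theorem}\label{thm:curves}
For every $\Sigma$, closed or not,
$$
\Crc(\Sigma,m)=\frac{m^2}{2\pi^2|\chi|}\big(\lambda+\log\lambda+O(1)\big)^2 .
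$$
\end{theorem}

Thus for curves both terms are uniform in the topology. For arcs we do not know whether $O_\Sigma(1)$ can be replaced by $O(1)$.

A first application concerns families in which all intersection numbers are at most $k$. The upper bounds on their size in \cite{HP} have exponents $6\sqrt{2|\chi|k}$ for curves and $24\sqrt{|\chi|(k+1)}$ for arcs.

\begin{corollary}\label{cor:k}
A family of distinct arcs on $\Sigma$ with $i(a,b)\leq k$ for all $a,b$, including $a=b$, has at most $120|\chi|\,e^{\pi\sqrt{|\chi|k}}$ elements. The same holds for curves with another absolute constant in place of $120$. In both cases, for fixed $\Sigma$ and $k\to\infty$, the largest such family has size
$$
e^{(\pi+o(1))\sqrt{|\chi|k}}.
$$
\end{corollary}

Now let ${\rm Cr}(g,m)$ be the least crossing number of $m$ distinct \emph{simple} curves on the closed surface of genus $g$. Baader, J\"org and Parlier \cite{BJP} showed that, for $\alpha>0$ and large $g$, the ratio of ${\rm Cr}(g,\lfloor g^{1+\alpha}\rfloor)$ to $\alpha^2g^{1+2\alpha}\log^2g$ lies between $1/257$ and $9/4$, and they asked whether it converges. Baik \cite{Baik} lowered the upper bound to $1.58\ldots$. The ratio converges to $1/(4\pi^2)$, and the same formula holds in the whole subexponential range.

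\begin{corollary}\label{cor:simple}
If $m/g\to\infty$ and $\log m=o(g)$, then
$$
{\rm Cr}(g,m)\sim\frac{m^2}{4\pi^2g}\log^2\frac mg .
$$
\end{corollary}

For instance, Baader, J\"org and Kosanovi\'c \cite{BJK} showed that the largest system of simple curves with average pairwise intersection at most $1$ grows roughly like $c^{\sqrt g}$, with $2\leq c\leq 81938$. By Theorem \ref{thm:curves} and Corollary \ref{cor:simple}, its size is $e^{(\pi\sqrt2+o(1))\sqrt g}$.

Our lower bounds do not use the circle packings of \cite{HP}. We cut $\Sigma$ into ideal triangles, sort the strands that cross each side according to where they come from, and record whether they turn left or right. Inversions in the resulting words are crossings. Words of this kind, and their link with integer partitions, appear in recent work of Parlier \cite{Parlier} on counting curves with bounded self-intersection, which follows work of Torkaman \cite{Torkaman}. That is the closest precedent for our method. There, the upper bound on the exponent exceeds the known lower bound by a factor $\sqrt2$, and closed surfaces require an extra hole. Here we use the words to assign a probability to each turn, and we apply a version of Kraft's inequality to the individual curves, taken with both orientations. Closed surfaces are treated with spiralling triangulations.

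The matching examples come from random geodesics. The number $1/(2\pi^2|\chi|)$ is familiar in that setting from the work of Bonahon \cite{Bonahon} and Lalley \cite{Lalley}, and typical geodesics are used as examples in \cite{AS,Parlier} as well.

\section{Preliminaries}

The surface $\Sigma$ is connected and orientable, with $\chi<0$. We follow the conventions of \cite{HP}. Curves are unoriented, primitive, not homotopic to a point or a puncture, and taken up to free homotopy. Arcs are unoriented, non-trivial, join punctures, and are taken up to homotopy. The number $i(\alpha,\alpha)$ is twice the self-intersection number of $\alpha$, and the crossing number of a family is $\frac12\sum_{\alpha,\alpha'}i(\alpha,\alpha')$. Any drawing of the family has at least this many crossings.

Fix a complete finite area hyperbolic metric, so that $\Sigma=\Hyp/\Pi$. Geodesics are in minimal position, so the crossing number of a family is the number of $\Pi$-orbits of unordered pairs of crossing lifts. An oriented geodesic of $\Hyp$ is written $(x,y)$, where $x\in\partial\Hyp$ is its \emph{past} and $y$ its \emph{future}.

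\subsection{Gates}

We fix a decomposition of $\Sigma$ into $2|\chi|$ ideal triangles. If $n\geq1$, it is given by $3|\chi|$ disjoint simple arcs. If $n=0$, we take a geodesic pants decomposition and cut each pair of pants into two ideal triangles along three geodesics spiralling to its cuffs. In both cases we obtain in $\Hyp$ a closed union of countably many disjoint geodesics, the \emph{leaves}, whose complementary regions are ideal triangles.

A \emph{gate} $D$ is one of these triangles of $\Hyp$ together with one of its sides. The group $\Pi$ acts freely on gates, with $6|\chi|$ orbits. Each gate determines upper half-plane coordinates in which the triangle has vertices $0,1,\infty$ and the chosen side joins $0$ to $\infty$. In these coordinates, the points of $(-\infty,0)$ are \emph{behind} $D$. The interval $I(D)=(0,\infty)$ has two \emph{halves}, $(0,1)$ and $(1,\infty)$, labelled $R$ and $L$ respectively. A geodesic $(x,y)$ \emph{passes through} $D$ if $x$ is behind $D$ and $y\in I(D)$. Its \emph{letter} at $D$ is then $R$, $M$ or $L$ according as $y<1$, $y=1$ or $y>1$. Two geodesics $(x,y)$ and $(x',y')$ passing through $D$, with $x<x'$, cross exactly when $y<y'$.

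We write $D\leq E$ if $I(E)\subset I(D)$. In that case, points behind $D$ are behind $E$, and are ordered in the same way. If $D<E$, then $I(E)$ lies in one half of $D$. The intervals $I(E)$ with $E\geq D$ are pairwise nested or disjoint, and the gates through which a given geodesic passes are totally ordered.

\begin{lemma}\label{lem:part}
\textup{(a)} Let $\ell$ be an oriented geodesic and $\ell'$ an unoriented one. There is at most one gate through which $\ell$ and an orientation of $\ell'$ pass with different letters.

\textup{(b)} If $y,y'\in I(D)$ are distinct and are not endpoints of leaves, then they lie in different halves of some gate $E\geq D$.
\end{lemma}

\begin{proof}
(a) Suppose $E<F$ are two such gates. Only one endpoint of $\ell'$ lies in $I(E)$, so the same orientation of $\ell'$ is used at both. Both futures lie in $I(F)$, and hence in the same half of $E$. This is a contradiction.

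(b) The open subintervals of $I(D)$ which contain $y$ and $y'$ and are cut off by a leaf are nested. Since the union of the leaves is closed and $y,y'$ are not endpoints of leaves, there is a smallest one, $I$. By minimality, the leaf cutting off $I$ is not a limit of leaves on the side of $I$. So it bounds a triangle on that side, and $I=I(E)$ for a gate $E$. By minimality again, $y$ and $y'$ lie in different halves of $E$.
\end{proof}

The next lemma is a form of Kraft's inequality. The product in its statement may be infinite when $n=0$.

\begin{lemma}\label{lem:kraft}
Fix a gate $D$, and give the two halves of each gate $E\geq D$ probabilities with sum $1$. For $F\geq D$, let $w(F)$ be the smaller of the two probabilities at $F$, multiplied by the product, over $D\leq E<F$, of the probability of the half of $E$ containing $I(F)$. If $N\geq1$ gates satisfy $w(F)\geq\varepsilon$, then $(N+1)\varepsilon\leq1$.
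\end{lemma}

\begin{proof}
List the $N$ gates in an order compatible with $\leq$, and consider the halves which are minimal for inclusion among those listed so far. The first gate gives two. Each further gate creates two and destroys at most one. So we end with at least $N+1$ pairwise disjoint halves.

Let every gate $E\geq D$ choose one of its halves, independently and with the given probabilities. To a half $H$ of one of our gates $F$, associate the event that every $E$ with $D\leq E\leq F$ chooses the half containing $H$. It has probability at least $\varepsilon$.

It remains to see that disjoint halves $H,H'$, of gates $F,F'$, give disjoint events. Pick $y\in H$ and $y'\in H'$ that are not endpoints of leaves, and take $E$ as in Lemma \ref{lem:part}(b). The interval $I(E)$ meets $H$ but is not contained in it, so $E\leq F$. Similarly $E\leq F'$. The two events require different choices at $E$.
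\end{proof}

\subsection{Inversions}

A \emph{list} is a family of letters $L$ and $R$, each placed at a point of $(-\infty,0)$, such that for every $x$ the numbers
$$
r(x)=\#\{R\text{ before }x\}+\tfrac12\#\{R\text{ at }x\},\qquad
l(x)=\#\{L\text{ after }x\}+\tfrac12\#\{L\text{ at }x\}
$$
are finite. The \emph{position} of $x$ is $t(x)=r(x)-l(x)$. Equivalently,
\begin{equation}\label{eq:position}
t(x)=\sum_{\text{letters}}(\theta-\mathbf 1_L),
\end{equation}
where $\theta$ is $1$, $\frac12$ or $0$ for a letter before, at or after $x$. The number of \emph{inversions}, $\inv$, counts the pairs made of an $R$ before an $L$, with weight $\frac12$ for an $R$ and an $L$ at the same point. It is finite. Given a parameter $\beta>0$, set
$$
p_L(x)=\frac1{1+e^{\beta t(x)}},\qquad p_R(x)=\frac1{1+e^{-\beta t(x)}},
$$
so that $p_L+p_R=1$. The \emph{cost} of a letter $\sigma$ placed at $x$ is $-\log p_\sigma(x)$.

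The following estimate is a variant of the classical generating function bound for partitions.

\begin{lemma}\label{lem:list}
If a list has $a\in[0,\infty]$ letters $L$, then the total cost of its letters is at most
$$
\beta\,\inv+\frac{\pi^2}{6\beta}-\frac{e^{-\beta a}}{2\beta}.
$$
\end{lemma}

\begin{proof}
Suppose first that the letters are at distinct points. By \eqref{eq:position}, their positions are consecutive elements of $\Z+\frac12$, all greater than $-a$. Call a letter \emph{misplaced} if it is an $L$ with positive position or an $R$ with negative position. Then
$$
\inv=\sum_{\text{misplaced}}|t|.
$$
Indeed, both sides vanish if there are no inversions, and replacing an adjacent pair $RL$ by $LR$ lowers both by $1$.

A letter costs $\log(1+e^{-\beta|t|})$, plus $\beta|t|$ if it is misplaced. The first function is convex between consecutive integers, so the total cost is at most
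$$
\beta\,\inv+\int_{-a}^\infty\log(1+e^{-\beta|t|})\,dt .
$$
The integral over the whole line is $\pi^2/(6\beta)$. The omitted part is at least $e^{-\beta a}/(2\beta)$, because $\log(1+z)\geq z/2$ on $[0,1]$.

In general, separate the letters at each point in a uniformly random order. A letter that was at $x$ has expected position $t(x)$, and the expected number of inversions is $\inv$. The cost of a letter is a convex function of its position, so Jensen's inequality gives the result.
\end{proof}

\subsection{Paths}

A \emph{path} is a triple $\omega=(x,D,F)$, taken up to $\Pi$, where $D\leq F$ are gates and $x$ is behind $D$. We call $x$ its \emph{source} and $(x,D)$ its \emph{origin}. At each gate $E$ with $D\leq E<F$, the path places at $x$ the label of the half of $E$ containing $I(F)$.

Consider a finite family of paths, with repetitions allowed. Suppose that the letters placed by all their lifts form a list at every gate $E$. Denote its position function by $t_E$ and its number of letters $L$ by $a_E$. The \emph{turning cost} $c(\omega)$ is the total cost of the letters placed by $\omega$. The \emph{full cost} of $\omega$ is
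$$
c(\omega)+\log\big(1+e^{\beta|t_F(x)|}\big).
$$
Let $\Inv$ be the total number of inversions over the $6|\chi|$ orbits of gates. Sums over $E$ below are also taken over these orbits.

\begin{proposition}\label{prop:paths}
For every $\beta>0$ the following hold.

\textup{(a)} $\displaystyle\sum_\omega c(\omega)\leq\beta\,\Inv+\frac{\pi^2|\chi|}{\beta}-\sum_E\frac{e^{-\beta a_E}}{2\beta}$.

\textup{(b)} If $N\geq1$ distinct paths with the same origin have full cost at most $z$, then $N+1\leq e^z$.
\end{proposition}

\begin{proof}
For (a), sum Lemma \ref{lem:list} over the orbits of gates. For (b), fix the origin $(x,D)$ and use at each gate $E\geq D$ the probabilities $p_L(x),p_R(x)$ of its list. The full cost of $(x,D,F)$ is then $-\log w(F)$, and Lemma \ref{lem:kraft} applies.
\end{proof}

\section{The proof of the lower bounds for graphs}

Here we prove Theorem \ref{thm:graphs} and the lower bounds of Theorem \ref{thm:arcs}. Consider $m\geq120|\chi|$ distinct arcs with crossing number $K$. Of these, $m'\geq m-3|\chi|$ do not belong to the triangulation, and we take each of them with both orientations.

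A lift $(x,y)$ of such an oriented arc passes through finitely many gates. Let $D$ be the first and $F$ the last. Its letter is $M$ at $F$ and nowhere else. The gate $D$ determines $x$, and $F$ determines $y$. Two lifts with the same past which pass through a common gate have the same first gate.

Set $B=\lceil m/(3|\chi|)\rceil$. Sort the lifts with first gate $D$ by decreasing future, and cut them into consecutive \emph{groups} of size $B$, the last one possibly smaller. Move their common past very slightly, to a point $x^*$ which depends only on the group and increases strictly from one group to the next. We do this equivariantly, and by so little that strict inequalities between pasts are preserved at every gate. This gives $2m'$ distinct paths $(x^*,D,F)$, and paths in the same group have the same origin.

There are at most $2m/B+6|\chi|\leq12|\chi|$ groups. Add empty ones to get exactly $12|\chi|$, and let $N_j$ be their sizes, so that $\sum(N_j+1)\geq2m$. By Proposition \ref{prop:paths}(b) and convexity, the sum of the full costs is at least
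\begin{equation}\label{eq:arclow}
\sum_j\log\,(N_j+1)!\ \geq\ \sum_j(N_j+1)\log\frac{N_j+1}e\ \geq\ 2m\log\frac m{6e|\chi|}.
\end{equation}

We now bound this sum from above. The last term in the full cost is at most $\log2+\beta(r(x^*)+l(x^*))$, with $r$ and $l$ computed at $F$. Let $S$ be $\Inv$ plus the sum of these numbers $r(x^*)+l(x^*)$ over all paths. Then $S$ counts the pairs of lifts passing through a gate with different letters, with the following weights.
\begin{itemize}
\item The weight is $\frac12$ if the sources are equal. The two lifts are then in the same group. By Lemma \ref{lem:part}(a) each such pair is counted at most once, so these contribute at most $m(B-1)/2\leq m^2/(6|\chi|)$.
\item The weight is $1$ if the lift with the smaller source has the smaller future. By our ordering of the groups, the pasts are then distinct, and so the lifts cross. By Lemma \ref{lem:part}(a), each crossing is counted at most twice.
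\item Otherwise the weight is $0$.
\end{itemize}

Some crossings are not counted at all. In the coordinates of a gate $E$, let $n_E$ be the number of lifts joining $\infty$ to a point of $(0,1)$, so that $\sum_En_E=2m'$. Each of them crosses each of the $a_E$ lifts with letter $L$ at $E$. Two such lifts cross no common leaf, so they do not contribute to $S$. They also determine $E$, since they cross in its triangle and exactly one of them ends at a vertex of it. Hence
$$
S\leq2\Big(K-\sum_Ea_En_E\Big)+\frac{m^2}{6|\chi|}.
$$
Combining this with \eqref{eq:arclow} and Proposition \ref{prop:paths}(a), we obtain, for all $\beta>0$,
\begin{equation}\label{eq:master}
2m\log\frac m{12e|\chi|}\leq\beta\Big(2K+\frac{m^2}{6|\chi|}\Big)+\frac{\pi^2|\chi|}\beta-\sum_E\Big(2\beta a_En_E+\frac{e^{-\beta a_E}}{2\beta}\Big).
\end{equation}

Dropping the last sum and minimizing over $\beta$ gives
$$
K\geq\frac{m^2}{2\pi^2|\chi|}\Big(\log^2\frac m{12e|\chi|}-\frac{\pi^2}6\Big).
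$$
Since $\log\frac{120}{12e}>1.3>\pi/\sqrt6$, this proves Theorem \ref{thm:graphs}, and with it the first lower bound of Theorem \ref{thm:arcs}.

For the second, fix $\Sigma$ and set $\beta=\pi^2|\chi|/(m\lambda)$ and $\delta=\lambda/(8\pi^2|\chi|)$. As $n_E\leq2m$, we have $1/(2\beta)\geq2n_E\delta$. Since $z+\delta e^{-z}\geq\log\delta$ for all $z$, the last sum in \eqref{eq:master} is at least $4m'\log\delta=4m\log\lambda-O_\Sigma(m)$. Therefore $2\beta K\geq m(\lambda+4\log\lambda-O_\Sigma(1))$, that is,
$$
K\geq\frac{m^2}{2\pi^2|\chi|}\big(\lambda^2+4\lambda\log\lambda-O_\Sigma(\lambda)\big).
$$
This is the required bound, because $\log^2\lambda=O(\lambda)$.

\section{The proof of the lower bound for curves}

We turn closed curves into paths by cutting them open. A typical curve can be cut in on the order of $\lambda$ useful places, and this accounts for the term $\log\lambda$ in Theorem \ref{thm:curves}.

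Consider $m$ distinct curves with crossing number $K$, each taken with both orientations. Assume $\lambda$ is large and set
$$
\beta=\frac{\pi^2|\chi|}{m\lambda},\qquad B=\lfloor1/\beta\rfloor,\qquad q=\lfloor\lambda/20\rfloor .
$$
At most $3|\chi|$ of the oriented curves lift to leaves, and we set them aside. Since $\Pi$ is discrete, the lifts of the others share no endpoint with a leaf, and distinct oriented lifts have distinct pasts and distinct futures.

\subsection{Strands and marks}

A \emph{strand} is a pair $s=(E,\ell)$, up to $\Pi$, where $\ell$ is a lift passing through the gate $E$. Place the letter of $\ell$ at its past. This gives a list at each gate. Indeed, for $x<0$, the geodesics from $[-\infty,x]$ to $[0,1]$ form a compact set, as do those from $[x,0]$ to $[1,\infty]$, and a compact set contains finitely many lifts.

Let $t(s)\in\Z+\frac12$ be the position of $s$ in this list, and let $u(s)=\beta t(s)$. A strand is \emph{misplaced} if its letter is, in the sense of the proof of Lemma \ref{lem:list}.

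\begin{lemma}\label{lem:few}
At most $12|\chi|$ of the oriented curves have no misplaced strand.
\end{lemma}

\begin{proof}
Look only at the strands of these curves. At every gate, all of their letters $L$ precede all of their letters $R$. Let $(D,\ell)$ be one of these strands. If it is not the last one at $D$, let $(D,\ell')$ be the next. By Lemma \ref{lem:part}(b), $\ell$ and $\ell'$ have different letters at some $E\geq D$. They are still consecutive at $E$, because a lift passing through $E$ with past between theirs also passes through $D$. So $\ell$ gives the last $L$ at $E$. Thus each of these curves provides either the last strand or the last $L$ at one of the $6|\chi|$ orbits of gates.
\end{proof}

Call an oriented curve \emph{rich} if $\sum e^{-|u(s)|/4}\geq q$, the sum being over its strands, and \emph{poor} otherwise. We choose $q$ \emph{marks} on each oriented curve. On a rich curve, they are $q$ distinct strands with the smallest values of $|u|$. On a poor curve, they are $q$ copies of a single strand, which is misplaced if possible.

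On a rich curve, the weights $e^{-|u|/4}$ are at most $1$ and have sum at least $q$. So the sum of $|u|$ over its marks is at most the sum of $|u|e^{-|u|/4}$ over its strands. Since the positions at a gate are distinct half-integers,
\begin{equation}\label{eq:marks}
\sum_{\text{marks on rich curves}}|u|\ \leq\ 6|\chi|\sum_{t\in\Z+1/2}\beta|t|e^{-\beta|t|/4}=O(|\chi|/\beta)=O(mq).
\end{equation}

\subsection{From curves to paths}

At each gate, divide the strands into \emph{blocks} according to the value of $\lfloor t/B\rfloor$. Let $(D,\ell)$ be a mark, with $\ell=(x,y)$. Let $x^*\leq x$ be the past of the first strand in its block, and let $\tau\in\Pi$ be the primitive translation along $\ell$ towards $y$. We associate to the mark the path $\omega=(x^*,D,\tau D)$, and we write $u_\omega$ for the value of $u$ at the mark.

The path determines $\tau$, and hence the mark, so distinct marks give distinct paths. It places exactly one letter for each strand of its curve. Thus, in total, each strand gives $q$ letters.

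Suppose $D\leq E\leq\tau D$. Any lift which passes through $E$ and has its past in $[x^*,x)$ also passes through $D$. Hence
\begin{equation}\label{eq:jump}
\text{fewer than $B$ strands at $E$ have their past in $[x^*,x)$.}
\end{equation}
In particular, the letters placed by the paths form a list at each gate. Let $t^*_E$ be its position function. By \eqref{eq:jump}, two strands at $E$ whose positions differ by at least $B$ keep their strict order when their pasts are replaced by sources. So \eqref{eq:position} gives $|t_E^*(x^*)-q\,t(E,\ell)|\leq2qB$, and therefore
\begin{equation}\label{eq:shift}
\Big|\frac\beta q\,t_E^*(x^*)-u(E,\ell)\Big|\leq2\qquad(D\leq E\leq\tau D).
\end{equation}

Next we count the inversions of the new lists. Consider, at a gate $E$, an $R$ placed before or at the same point as an $L$. Let $\ell$ and $\ell'$ be their respective lifts, with pasts $x$ and $x'$. If $x<x'$, the lifts cross, and by Lemma \ref{lem:part}(a) there are at most $2Kq^2$ such pairs of letters.

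Otherwise $x^*\leq x'<x$, where $x^*$ is the source of the path that placed the $R$. There are at most $2mq$ choices for this path. There are then fewer than $B$ choices for $\ell'$, since it passes through the first gate of the path. The gate $E$ is determined by Lemma \ref{lem:part}(a), and there are $q$ choices for the $L$.

Altogether $\Inv\leq q^2(2K+2mB)$. We let $c(\omega)$ denote the turning cost with parameter $\beta/q$. Proposition \ref{prop:paths}(a) gives
\begin{equation}\label{eq:curveup}
\sum_\omega c(\omega)\leq q\,(2\beta K+2m+m\lambda).
\end{equation}

\subsection{Bounding the costs from below}

For an integer $j\geq0$, the strands at a gate with $j\leq|u|<j+1$ lie in at most $6$ blocks, since $1/\beta\leq2B$. So the paths with $j\leq|u_\omega|<j+1$ have at most $36|\chi|$ origins. Summing Proposition \ref{prop:paths}(b) over $j$ shows that, for any value of the parameter and any $z$,
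\begin{equation}\label{eq:count}
\#\{\text{distinct }\omega:\ \text{full cost of }\omega+|u_\omega|/4\leq z\}\leq200|\chi|e^z .
\end{equation}
Set $z_0=\lambda+\log q$, so that $|\chi|e^{z_0}=mq$.

\medskip\noindent\emph{Rich curves.} Their paths are all distinct. Let $f(\omega)=c(\omega)+\frac54|u_\omega|+3$. By \eqref{eq:shift} and \eqref{eq:count}, at most $200|\chi|e^z$ of these paths satisfy $f(\omega)\leq z$. Integrating over $z\leq z_0$ gives $\sum\max(z_0-f(\omega),0)\leq200mq$. With \eqref{eq:marks}, we obtain
\begin{equation}\label{eq:rich}
\sum_{\omega\text{ from rich curves}}\big(c(\omega)-z_0\big)\geq-O(mq).
\end{equation}

\noindent\emph{Poor curves.} Let $\omega$ come from a poor curve with a misplaced mark. By \eqref{eq:shift}, its first letter alone shows that $c(\omega)\geq|u_\omega|-2$. Now change the parameter to $\beta/(4q)$. If the letter coming from a strand $s$ had cost $\log(1+e^v)$, then $|v|\geq|u(s)|-2$, and its new cost is
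$$
\log(1+e^{v/4})\leq\tfrac14\max(v,0)+e^{-|v|/4}\leq\tfrac14\log(1+e^v)+2e^{-|u(s)|/4}.
$$
As the curve is poor, the new full cost plus $|u_\omega|/4$ is at most
$$
\tfrac14c(\omega)+2q+\tfrac12|u_\omega|+2\leq\tfrac34c(\omega)+2q+3 .
$$
If $c(\omega)\leq z_0$, this is at most $0.9\lambda$ for large $\lambda$. By \eqref{eq:count}, this happens for at most $200\,me^{-\lambda/10}$ curves. Together with Lemma \ref{lem:few}, this shows that the curves set aside and the poor curves with $c(\omega)\leq z_0$ number at most $15|\chi|+200\,me^{-\lambda/10}=O(m/z_0)$.

\medskip
Costs are non-negative, so this and \eqref{eq:rich} give $\sum_\omega c(\omega)\geq2mqz_0-O(mq)$. Comparing with \eqref{eq:curveup}, we find $2\beta K\geq m(\lambda+2\log\lambda-O(1))$, that is,
$$
K\geq\frac{m^2}{2\pi^2|\chi|}\big(\lambda^2+2\lambda\log\lambda-O(\lambda)\big).
$$
This is the lower bound of Theorem \ref{thm:curves}.

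\section{Optimality of the lower bounds}

The following statement completes the proofs of Theorems \ref{thm:arcs} and \ref{thm:curves}.

\begin{theorem}\label{thm:examples}
For $\lambda$ larger than an absolute constant, and $n\geq1$ in the case of arcs,
\begin{align*}
\Cra(\Sigma,m)&\leq\frac{m^2}{2\pi^2|\chi|}\big(\lambda+2\log\lambda+O(1)\big)^2,\\
\Crc(\Sigma,m)&\leq\frac{m^2}{2\pi^2|\chi|}\big(\lambda+\log\lambda+O(1)\big)^2 .
\end{align*}
\end{theorem}

For curves, it is enough to treat the thrice punctured sphere. Indeed, as in \cite{HP}, we can then put $\lceil m/|\chi|\rceil$ curves in each of the $|\chi|$ pieces of a pants decomposition. So in this section $n\geq1$, and $\Sigma$ is the thrice punctured sphere whenever we deal with curves.

\subsection{Random segments on a cone surface}

Let $Y=\lceil\lambda\rceil\geq7$. Replace each ideal triangle by an equilateral hyperbolic triangle with angles $2\pi/Y$. The result is a compact surface of area $A=2\pi|\chi|(1-6/Y)$, with cone points at the punctures. Its geodesic flow is defined almost everywhere and preserves the Liouville probability measure. By a \emph{piece} we mean a geodesic segment inside one triangle. We use the following facts.

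\begin{enumerate}
\item[(i)] By Crofton's formula, a Liouville random segment of length $T$ crosses a fixed piecewise geodesic path of length $T'$ on average $\kappa TT'$ times, where
$$
\kappa=\frac{2}{\pi A}=\frac{1+O(1/\lambda)}{\pi^2|\chi|}.
$$
\item[(ii)] A segment of length $T\geq1$ switches $O(T)$ times between left and right turns, and has $O(YT)$ pieces. Indeed, a switch joins opposite sides of a rhombus made of two triangles. The distance between these sides is bounded below independently of $Y$, since the rhombus converges to an ideal square. A run of equal turns sweeps an angle less than $\pi$ around one vertex, so it has at most $Y/2$ turns.
\item[(iii)] The circumradius $R$ of a triangle satisfies $\cosh R=\cot(\pi/3)\cot(\pi/Y)$, so $R\leq\log Y$. The distance from a uniformly random point to the center of its triangle has second moment $O(1)$. This is because the triangle has area at least $\pi/7$ and lies in an ideal triangle with the same center.
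\item[(iv)] The \emph{itinerary} of a segment is the non-backtracking path it follows in the dual graph. A Liouville random segment whose length is uniform in $[T,T+1]$, with $T\geq1$, has any given itinerary with probability at most $e^{-T}/|\chi|$. Indeed, it starts in the right triangle with probability $1/(2|\chi|)$. Given its starting point, develop it into $\Hyp$. Its endpoint has density at most $1/(2\pi\sinh T)$, and must lie in a prescribed triangle of area less than $\pi$.
\end{enumerate}

A segment of length $T>2\log Y$ crosses at least one side. We complete it to an arc or a curve by an \emph{added part} made of $O(1)$ pieces.

\medskip\noindent\emph{Arcs.} Join the starting point to the vertex of its triangle opposite the first side crossed, and do the same at the other end. The resulting arc does not backtrack. So it is non-trivial, and its homotopy class determines the itinerary up to reversal.

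\medskip\noindent\emph{Curves.} Here the dual graph $\Theta$ has two vertices joined by three edges. Join both endpoints to the centers of their triangles, and close up by a path of bounded length in $\Theta$. We choose this path so that it contains a switch and the closed itinerary is cyclically reduced. The result is not homotopic to a point or a puncture. We take its primitive root, which does not increase intersection numbers.

A given curve comes from $O(T)$ itineraries. Indeed, if it has $s\geq1$ switches, then by (ii) only $O(T/s)$ of its powers can occur. For each of them, there are $O(s)$ possible locations of the closing path.

\medskip
Now choose a Liouville random unit vector and an independent uniform $U\in[0,1]$. For $j\geq0$, let $\Phi_j$ be the arc or curve obtained from the segment of length $T+j+U$ starting with this vector, where
$$
T=\lambda+C\ \text{ for arcs},\qquad T=\lambda+\log\lambda+C\ \text{ for curves}.
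$$
Set $m_1=m(1+1/\lambda)$. If $C$ is a large enough absolute constant, then by (iv), for every class $\alpha$,
\begin{equation}\label{eq:spread}
\Prob(\Phi_j=\alpha)\leq e^{-j/2}/m_1 .
\end{equation}
In particular, no class has probability greater than $1/m_1$ under $\Phi=\Phi_0$, which is the only case we need.

\subsection{The expected number of crossings}

Set $\rho=2\log Y$ for arcs and $\rho=0$ for curves. By (iii), the added part has expected length at most $\rho+O(1)$.

\begin{lemma}\label{lem:expected}
If $\Phi'$ is an independent copy of $\Phi$, then
$$
\Exp\,i(\Phi,\Phi')\leq\frac{(T+\rho+O(1))^2}{\pi^2|\chi|}.
$$
Moreover, $i(\Phi,\Phi)=O(\lambda^4)$.
\end{lemma}

\begin{proof}
By (i), the two random segments cross on average at most $\kappa(T+1)^2$ times. By (i) and independence, each random segment crosses the other added part on average at most $\kappa(T+1)(\rho+O(1))$ times. All these crossings are almost surely transverse, so they are unchanged by a small perturbation.

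After such a perturbation, two pieces cross at most once, and only if they lie in the same triangle. The endpoints of the random segments are uniformly distributed, so the two added parts cross on average $O(1/|\chi|)$ times. (For curves, recall that $|\chi|=1$.) Adding up gives the first bound. The second holds because $\Phi$ is obtained from $O(YT)$ pieces.
\end{proof}

\subsection{Final estimates}

Select each class $\alpha$ independently with probability $m_1\Prob(\Phi=\alpha)$, which is at most $1$ by \eqref{eq:spread}. The number of selected classes has mean $m_1$ and variance at most $m_1$. By Chebyshev's inequality, it is at least $m$ with probability $1-O(\lambda^2/m)=1-O(1/\lambda)$. The expected crossing number of the selected family is at most
$$
\tfrac12m_1^2\,\Exp\,i(\Phi,\Phi')+O(m\lambda^4).
$$
We have $m\lambda^4=O(m^2/|\chi|)$. So by Lemma \ref{lem:expected}, some outcome has at least $m$ elements and crossing number at most
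$$
\frac{m^2}{2\pi^2|\chi|}\big(T+\rho+O(1)\big)^2 .
$$
Discarding the extra elements proves Theorem \ref{thm:examples}.

\section{Two corollaries: bounded intersection and simple curves}

\subsection{Families with pairwise intersection at most $k$}

If all intersection numbers in a family of size $m$ are at most $k$, its crossing number is at most $km^2/2$. For arcs, Theorem \ref{thm:graphs} then gives $\log\frac m{120|\chi|}\leq\pi\sqrt{|\chi|k}$. For curves, Theorem \ref{thm:curves} gives $\lambda\leq\pi\sqrt{|\chi|k}$ as soon as $\lambda$ exceeds an absolute constant. These are the upper bounds of Corollary \ref{cor:k}. Their sharpness follows from the next proposition, in which the constants may depend on $\Sigma$ and $\varepsilon$.

\begin{proposition}\label{prop:ksystem}
Fix $\Sigma$ and $\varepsilon>0$. For all large $T$, there is a family of at least $e^{(1-\varepsilon)T}$ curves with
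$$
i(\alpha,\alpha')\leq\frac{(1+\varepsilon)T^2}{\pi^2|\chi|}
$$
for all $\alpha,\alpha'$ in the family. If $n\geq1$, each of them crosses the ideal triangulation $O(T)$ times, and there is also such a family of arcs.
\end{proposition}

\begin{proof}
Fill in the punctures with cone points of a large fixed odd order $Y$. This gives a compact hyperbolic orbifold $\mathcal O=\Hyp/\Lambda$ of area $A=2\pi(|\chi|-n/Y)$, which is finitely covered by a closed surface.

On that surface, the number of oriented primitive closed geodesics of length at most $T$ is asymptotic to $e^T/T$ \cite{Huber}. The average of the probability measures they carry converges to the Liouville measure \cite{Bowen}. The latter is ergodic, and hence extremal among invariant measures. So all but a vanishing proportion of these measures lie in any given weak neighborhood of it. Projecting and taking primitive roots, we find at least a constant times $e^T/T$ closed geodesics $\alpha$ of $\mathcal O$, of length at most $T$, whose measures $\nu_\alpha$ are as close to the Liouville measure as we like.

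For unit vectors $v,w$ of $\Hyp$, let $\sigma_v,\sigma_w$ be the closed unit segments they generate. Let $f(v,w)$ be the number of $\tau\in\Lambda$ such that $\sigma_v$ meets $\tau\sigma_w$. This is a bounded upper semicontinuous function on $T^1\mathcal O\times T^1\mathcal O$, and its Liouville average is $2/(\pi A)$ by Crofton's formula. The number of $\Lambda$-orbits of ordered pairs of crossing lifts of $\alpha$ and $\alpha'$ is at most $T^2\iint f\,d\nu_\alpha d\nu_{\alpha'}$. So we can make it at most $(1+\varepsilon/2)T^2/(\pi^2|\chi|)$.

Replace each geodesic by a nearby equidistant curve that avoids the cone points. Since $Y$ is odd, no element of $\Lambda$ reverses a geodesic, and the count above bounds the intersection numbers of the resulting curves of $\Sigma$. These curves are distinct, primitive and non-peripheral, as can be read in $\Lambda$. They cross any geodesic segment of bounded length $O(T)$ times, which gives the statement about the triangulation.

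To obtain arcs, join each curve to a fixed puncture by a shortest path, and follow the path, the curve, and the path backwards. This adds $O(T)$ to each intersection number. The arc determines the corresponding hyperbolic element of $\Lambda$ up to inversion and multiplication on both sides by a group of order $Y$. So it is non-trivial, and it comes from at most $Y^2$ curves.
\end{proof}

\subsection{Simple curves in large genus}

The lower bound in Corollary \ref{cor:simple} is a case of Theorem \ref{thm:curves}. For the upper bound, we construct curves on a pair of pants $P$ which all lift to simple curves in one cover of small degree. Fix a small $\varepsilon>0$.

\medskip\noindent\emph{Building blocks.} Apply Proposition \ref{prop:ksystem} to $P$, and write each curve as a cyclically reduced closed path of length $O(T)$ in the dual graph $\Theta$. There are polynomially many possibilities for its length, its first oriented edge and its homology class. So for large $T$ we can keep a set $W$ of at least $e^{(1-2\varepsilon)T}$ paths for which these data agree. If the homology class is $0$, we append to each path a fixed reduced loop of length $2$ with the same first edge. Let $b$ be the common length of the elements of $W$.

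Every concatenation of $h$ elements of $W$ is cyclically reduced. It can be drawn using $h$ of the original closed geodesics, each joined to the base point inside one triangle, and at most $h$ copies of the fixed loop. So two such concatenations have intersection number at most
\begin{equation}\label{eq:concat}
h^2\big((1+\varepsilon)T^2/\pi^2+O(T)\big)\leq(1+2\varepsilon)(hT)^2/\pi^2,
\end{equation}
provided $T$ is large. We now fix $T$ and $W$.

\medskip\noindent\emph{The cover.} Choose an integer cocycle $\phi$ on $\Theta$ with value $r>0$ on the elements of $W$. There is $b_0$ such that $\phi$ is positive on every subpath of length at least $b_0$ of a cyclic concatenation. Free groups are residually finite, so there is a finite quotient $\psi\colon\pi_1(\Theta)\to Q$ whose associated cover has girth at least $b_0$. For $h$ a multiple of $|Q|$, let $P_h$ be the regular cover of $P$ given by the kernel of $(\psi,\phi\bmod rh)$. Its degree $d$ is at most $|Q|rh$.

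A concatenation of $h$ elements of $W$ with trivial image in $Q$ lifts to $d$ closed paths in the cover of $\Theta$. None of them visits a vertex twice. Otherwise it would split into two closed paths, each of length at least $b_0$. On each of these $\phi$ would be a positive multiple of $rh$, whereas the two values add up to $rh$. So the lifts are simple curves of $P_h$.

There are at least $|W|^{h-|Q|^2}$ such concatenations. To see this, choose the first $h-|Q|^2$ elements freely. The pairs $(\psi(w),1)$ generate a subsemigroup of $Q\times\Z/|Q|\Z$, which is a subgroup by finiteness. So at most $|Q|^2$ further elements bring the product of these pairs back to the identity. The number of places left is a multiple of $|Q|$, and we fill them by repeating one element.

At most $hb|W|^{h/2+1}$ concatenations are proper powers, and each curve is obtained at most $2hb$ times. For large $h$ we therefore get at least $e^{(1-3\varepsilon)hT}$ distinct curves of $P$. By \eqref{eq:concat}, the full preimage of any $N$ of them consists of $dN$ distinct non-peripheral simple curves of $P_h$, with crossing number at most
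$$
dN^2(1+2\varepsilon)\frac{(hT)^2}{2\pi^2}.
$$

\medskip\noindent\emph{The closed surface.} Let $|\chi|=2g-2$, and let $h$ be the least multiple of $|Q|$ with $e^{(1-3\varepsilon)hT}\geq2m/|\chi|$. Then $hT\sim\lambda/(1-3\varepsilon)$, and $d=o(g)$ because $\log m=o(g)$. Let $s$ be the largest even integer with $sd\leq|\chi|$, so that $sd\sim|\chi|$.

View $P_h$ as a compact surface. It has at least three boundary components, so we can glue $s$ copies of it into a connected closed surface. We reach genus $g$ by adding handles in a collar of one gluing curve. In each copy we take the preimage of $N=\lceil m/(sd)\rceil\sim m/|\chi|$ curves. This gives at least $m$ distinct simple curves, with crossing number at most
$$
(1+o(1))\,\frac{1+2\varepsilon}{(1-3\varepsilon)^2}\,\frac{m^2\lambda^2}{2\pi^2|\chi|}.
$$
Letting $\varepsilon$ tend to $0$ proves Corollary \ref{cor:simple}.

\begin{thebibliography}{99}

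\bibitem{AS} T.~Aougab and J.~Souto, Counting curve types, \emph{Amer. J. Math.} 140 (2018).

\bibitem{BJK} S.~Baader, J.~J\"org and D.~Kosanovi\'c, Sparse curve systems have intermediate growth type, arXiv:2510.14429.

\bibitem{BJP} S.~Baader, J.~J\"org and H.~Parlier, The crossing number of polynomial curve systems, arXiv:2601.20588.

\bibitem{Baik} H.~Baik, Optimizing the upper-bound constant for the crossing number of polynomial curve systems, arXiv:2602.02144.

\bibitem{Bonahon} F.~Bonahon, The geometry of Teichm\"uller space via geodesic currents, \emph{Invent. Math.} 92 (1988), 139--162.

\bibitem{Bowen} R.~Bowen, The equidistribution of closed geodesics, \emph{Amer. J. Math.} 94 (1972), 413--423.

\bibitem{HP} A.~Hubard and H.~Parlier, Crossing number inequalities for curves on surfaces, arXiv:2504.00916.

\bibitem{Huber} H.~Huber, Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen, \emph{Math. Ann.} 138 (1959), 1--26.

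\bibitem{Lalley} S.~Lalley, Self-intersections of closed geodesics on a negatively curved surface: statistical regularities, in \emph{Convergence in ergodic theory and probability}, de Gruyter, 1996.

\bibitem{PTT} J.~Pach, G.~Tardos and G.~T\'oth, Crossings between non-homotopic edges, \emph{J. Combin. Theory Ser. B} 156 (2022), 389--404.

\bibitem{Parlier} H.~Parlier, Counting curves with bounded intersection, arXiv:2610.32723.

\bibitem{Torkaman} T.~Torkaman, Entropy and self-intersection number of geodesic currents on compact hyperbolic surfaces, arXiv:2604.05174.

\end{thebibliography}

\end{document}
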